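\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\M}{\mathcal M}
\newcommand{\Pa}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}

\title{Bounded subsets of the Gromov--Hausdorff space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iliadis, Ivanov and Tuzhilin proved in \cite{IIT} that the
Gromov--Hausdorff space $\M$ of compact metric spaces contains an
isometric copy of every finite metric space. We show that it
contains an isometric copy of every compact metric space. This is a
special case of a complete description of the bounded subsets of
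$\M$: a bounded separable metric space embeds in $\M$ with
distortion $\lambda\geq 1$ if, and only if, each of its balls of
radius $r$ has Kuratowski measure of noncompactness at most
$\lambda r$.
\end{abstract}

\maketitle

\section{Introduction}

The isometry classes of compact metric spaces, with the
Gromov--Hausdorff distance, form a complete separable metric space
$\M$ (see \cite{BBI}, \cite{Gromov}). It is natural to compare $\M$
with Urysohn's universal space $\U$, and to ask which metric spaces
it contains. It does not contain all the separable ones, since it has
no subset isometric to the real line.

In the positive direction, S.~Iliadis, A.~Ivanov and A.~Tuzhilin
proved in \cite{IIT} that every finite metric space is isometric to a
subset of $\M$. Two extensions are known, and each gives up part of
the statement. Y.~Ishiki \cite{Ishiki} embedded the Hilbert cube,
hence every compact metric space, in $\M$, but only topologically.
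Ivanov and Tuzhilin \cite{IT} embedded every bounded metric space
isometrically, but in the Gromov--Hausdorff class of all metric
spaces, compact or not. This leaves the following question, which to
our knowledge has remained open:

\smallskip
\noindent\emph{Is every compact metric space isometric to a subset of
$\M$? More generally, which bounded metric spaces are?}
\smallskip

We answer both parts, and also compute the least distortion with
which a given bounded space embeds. Below, $\alpha(A)$ is the infimum
of the numbers $s$ such that $A$ is a finite union of sets of
diameter at most $s$.

\begin{thm}\label{main}
Let $S$ be a bounded separable metric space, and $\lambda\geq 1$. The
following are equivalent.
\begin{enumerate}
\item[(i)] There is a map $x\mapsto X_x$ from $S$ to $\M$ such that
$$d(x,y)\leq d_{GH}(X_x,X_y)\leq \lambda\, d(x,y)\qquad (x,y\in S).$$
\item[(ii)] $\alpha(B(x,r))\leq \lambda r$ for all $x\in S$ and $r>0$.
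\end{enumerate}
\end{thm}

Since $\M$ is separable, the case $\lambda=1$ describes all its
bounded subsets up to isometry.

\begin{cor}\label{cor}\mbox{}
\begin{enumerate}
\item[(a)] Every compact metric space is isometric to a subset of
$\M$. So is every bounded separable ultrametric space, and every
bounded subset of the positive cone of $c_0$.
\item[(b)] Every bounded separable metric space embeds in $\M$ with
distortion $2$. The unit ball of an infinite-dimensional normed space
never embeds with a smaller distortion.
\item[(c)] Every separable metric space embeds in $\M$ with
distortion $54$.
\end{enumerate}
\end{cor}

The constant in (c) is not meant to be sharp, and we do not classify
the unbounded subsets of $\M$. Parts (b) and (c) have a parallel in
Aharoni's theorem \cite{Aharoni} that separable metric spaces admit
bi-Lipschitz embeddings in $c_0$. There too the best constant is $2$,
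as Kalton and Lancien \cite{KL} showed by means of finite coverings.

The construction, given in section \ref{proof}, adapts an idea of
J.~Melleray \cite{Melleray}. To realize any Polish group as the
stabilizer of one closed subset of $\U$, he records each member $P$
of a countable family of sets by \emph{witnesses}. These are points
whose distance functions have the form $e+d(\cdot,P)$, with constants
$e$ growing so fast that no isometry can exchange two of them.

We attach a witness to each set $P$ in a tree of subsets of $S$, so
that the numbers $e+d(x,P)$ occur as distances in $X_x$. In a compact
space the witnesses cannot be sent to infinity, and they have to be
told apart even though they accumulate. For this reason our witness
for $P$ is a cycle, whose number of points is a product of primes
naming $P$ and its ancestors. We then use a classical fact from the
theory of graph homomorphisms (see \cite{HN}): a directed cycle maps
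to another one only if the length of the second divides that of the
first. Condition (ii) is what allows all the witnesses to fit in a
compact space.

\section{Notations and definitions}\label{notations}

All metric spaces are nonempty. We write $B(x,r)$ for a closed ball,
and $d(x,P)=\inf\{d(x,z)\colon z\in P\}$, which is a $1$-Lipschitz
function of $x$. For $t>0$, $tX$ is the space $X$ with its metric
multiplied by $t$, and $0X$ is a point.

A \emph{correspondence} between compact metric spaces $X$ and $X'$ is
a set $R\subseteq X\times X'$ which projects onto both factors. Put
$$\dis R=\sup\big\{|d(a,b)-d(a',b')|\colon (a,a'),(b,b')\in R\big\},$$
and let $\Delta(X,X')$ be the infimum of $\dis R$ over all
correspondences. Then $d_{GH}=\frac12\Delta$ is a metric on $\M$, and
the finite spaces are dense for it (see \cite[sections 7.3 and
7.4]{BBI}). The following are immediate from the definition of
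$\Delta$:
\begin{equation}\label{diam}
|\diam X-\diam X'|\leq \Delta(X,X')\leq\max(\diam X,\diam X'),
\end{equation}
\begin{equation}\label{scale}
\Delta(tX,tX')=t\,\Delta(X,X'),\qquad \Delta(sX,tX)\leq |s-t|\diam X .
\end{equation}
If $\Delta(X,X')<\theta$, then by selecting from a correspondence one
obtains a map $\varphi\colon X\to X'$ such that
$|d(\varphi(a),\varphi(b))-d(a,b)|\leq\theta$ for all $a,b\in X$.

We say that $S$ \emph{embeds in $\M$ with distortion $\lambda$} if
condition (i) of theorem \ref{main} holds. By \eqref{scale}, this
property is unchanged if one rescales the metric of $S$, or replaces
$d_{GH}$ by $\Delta$. From now on we use $\Delta$ as the metric of
$\M$.

The number $\alpha(A)$ defined in the introduction is Kuratowski's
\emph{measure of noncompactness}. We will need its value in some
standard cases.
\begin{itemize}
\item In any metric space, $\alpha(B(x,r))\leq 2r$.
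\item In a compact space $\alpha(B(x,r))=0$, and in an ultrametric
space $\alpha(B(x,r))\leq\diam B(x,r)\leq r$.
\item In the positive cone of $c_0$, $\alpha(B(x,r))\leq r$. Indeed,
given $\varepsilon>0$, choose $n$ with $x_i\leq\varepsilon$ for
$i>n$. On $B(x,r)$ the coordinates of index $i>n$ lie in
$[0,r+\varepsilon]$, and the others range over a totally bounded set.
\item The unit ball of an infinite-dimensional normed space has
$\alpha=2$ (see \cite{FV}). Indeed, if $n$ closed sets cover it, they
cover the unit sphere of an $n$-dimensional subspace. By the
Lusternik--Schnirelmann theorem, one of them contains two antipodal
unit vectors.
\end{itemize}

Boundedness cannot be omitted from theorem \ref{main}. The real line
satisfies (ii) with $\lambda=1$. But if $t\mapsto X_t$ embeds it with
distortion $\lambda$, then \eqref{diam} gives
$2t\leq\Delta(X_t,X_{-t})\leq\diam X_0+\lambda t$ for all $t>0$, so
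that $\lambda\geq 2$.

\section{Proof of the main theorem}\label{proof}

We begin with the property of $\M$ which makes condition (ii)
necessary.

\begin{thm}\label{balls}
For all $Y\in\M$ and $r>0$, the ball $B(Y,r)$ of $\M$ satisfies
$\alpha(B(Y,r))\leq r$.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$ and put $s=r+\varepsilon$. Choose a finite space
$Y'=\{y_1,\ldots,y_n\}$ with $\Delta(Y,Y')<\varepsilon$. For each
$X\in B(Y,r)$ fix a correspondence between $X$ and $Y'$ with
$\dis<s$, and let $X^j$ be the set of points of $X$ related to $y_j$.
The sets $X^1,\ldots,X^n$ are nonempty, cover $X$, and have diameter
at most $s$. Hence, if $h_j(a)=d(a,X^j)$, we have
\begin{equation}\label{band}
h_j(a)\leq d(a,b)\leq h_j(a)+s\qquad (a\in X,\ b\in X^j).
\end{equation}
Define
$$T(X)=\big\{\big(j,\lfloor h_1(a)/\varepsilon\rfloor,\ldots,
\lfloor h_n(a)/\varepsilon\rfloor\big)\colon 1\leq j\leq n,\ a\in X^j\big\}.$$
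Since $\diam X\leq\diam Y+r$, the set $T(X)$ takes only finitely many
values as $X$ ranges over $B(Y,r)$.

Suppose that $T(X)=T(X')$. Let $R$ be the set of pairs $(a,a')$ such
that $a\in X^j$ and $a'\in X'^j$ for some $j$, and
$\lfloor h_i(a)/\varepsilon\rfloor=\lfloor h_i(a')/\varepsilon\rfloor$
for all $i$. This is a correspondence. Take $(a,a'),(b,b')\in R$, and
$j$ such that $b\in X^j$ and $b'\in X'^j$. By \eqref{band},
$$d(a,b)\leq h_j(a)+s\leq h_j(a')+s+\varepsilon\leq d(a',b')+s+\varepsilon ,$$
and the same holds with $X$ and $X'$ exchanged. Thus
$\Delta(X,X')\leq r+2\varepsilon$. We have cut $B(Y,r)$ into finitely
many sets of diameter at most $r+2\varepsilon$.
\end{proof}

Next we produce the sets which the witnesses will record. Let $S$ be
a separable space of diameter at most $1$ which satisfies (ii), with
$1\leq\lambda\leq 2$. Fix a dense sequence $(z_k)_{k\geq 0}$ in $S$,
and put
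$$F_k=\{z_0,\ldots,z_k\},\qquad
\rho_k(x)=\lambda\, d(x,F_k)+2^{-k},\qquad \rho_\infty(x)=0 .$$
Each $\rho_k$ is $\lambda$-Lipschitz and at most $3$. For each $x$,
the sequence $\rho_k(x)$ decreases strictly to $0$.

\begin{lem}\label{partitions}
There are finite partitions $\Pa_0=\{S\},\Pa_1,\Pa_2,\ldots$ of $S$
into nonempty sets, each refining the previous one, such that for all
$P\in\Pa_k$, all nonempty $Q\subseteq P$ and all $x\in S$,
\begin{equation}\label{width}
d(x,P)\leq d(x,Q)\leq d(x,P)+\rho_k(x).
\end{equation}
\end{lem}

\begin{proof}
It is enough to ensure that $d(x,z)\leq d(x,z')+\rho_k(x)$ whenever
$z,z'$ lie in the same member of $\Pa_k$. For $k=0$ this holds
because $\rho_0\geq 1$.

Let $k\geq 1$ and $\eta=2^{-k-2}$. For $0\leq i\leq k$ and each
integer $j$ with $1\leq j\leq 1/\eta$, use (ii) to write
$B(z_i,j\eta)$ as a finite union of nonempty sets of diameter at most
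$\lambda j\eta+\eta$. Let $\mathcal C$ be the finite family of all
these sets. Any $x\in S$ lies in one of these balls with
$j\eta\leq d(x,F_k)+\eta$. It therefore lies in some
$C\in\mathcal C$ with $\diam C\leq\lambda\, d(x,F_k)+3\eta$.

Put $z$ and $z'$ in the same member of $\Pa_k$ if they are in the
same member of $\Pa_{k-1}$ and
$\lfloor d(z,C)/\eta\rfloor=\lfloor d(z',C)/\eta\rfloor$ for all
$C\in\mathcal C$. This defines a finite partition. For such $z,z'$,
and for $x$ and $C$ as above,
\begin{align*}
d(x,z)&\leq d(z,C)+\diam C\leq d(z',C)+\eta+\diam C\\
&\leq d(x,z')+\lambda\, d(x,F_k)+4\eta= d(x,z')+\rho_k(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{main}]
Assume (i). The image of $B(x,r)$ is contained in $B(X_x,\lambda r)$.
By theorem \ref{balls}, for any $\varepsilon>0$ the latter is a
finite union of sets of diameter at most $\lambda r+\varepsilon$.
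Their preimages obey the same bound, since the embedding does not
decrease distances. This proves (ii).

Now assume (ii). We may suppose that $\diam S\leq 1$. We may also
suppose that $\lambda\leq 2$, because (ii) always holds for
$\lambda=2$. Let $\rho_k$ and $\Pa_k$ be as in lemma
\ref{partitions}. All the spaces $X_x$ will have the same underlying
set, which we define first.

\medskip
\noindent\emph{The underlying set.}
Assign distinct primes $p(k,P)$ to the countably many pairs $(k,P)$
with $P\in\Pa_k$, taking $p(0,S)=3$. For $P\in\Pa_k$ let
$$N(k,P)=\prod_{l=0}^k p(l,P^l),$$
where $P^l$ is the member of $\Pa_l$ containing $P$. If $N(l,Q)$
divides $N(k,P)$, then $p(l,Q)$ is one of the factors above. It
follows that
\begin{equation}\label{divides}
N(l,Q)\mbox{ divides }N(k,P)\iff l\leq k\mbox{ and }P\subseteq Q .
\end{equation}

Let $\Omega$ be the set of sequences $a=(a_k)_{k\geq 0}$, with
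$a_k=(P_k(a),u_k(a))$, such that for all $k$:
\begin{itemize}
\item $P_k(a)\in\Pa_k$ and $P_{k+1}(a)\subseteq P_k(a)$;
\item $u_k(a)\in\Z/N(k,P_k(a))\Z$, and $u_{k+1}(a)$ reduces to
$u_k(a)$ modulo $N(k,P_k(a))$.
\end{itemize}
This is a closed subset of a product of finite sets, so it is
compact. Note that $a_k$ determines $a_0,\ldots,a_{k-1}$. Every
$P\in\Pa_k$ equals $P_k(a)$ for some $a\in\Omega$: take the sets
containing a given point of $P$, and all residues equal to $0$.

Let $\sigma$ be the bijection of $\Omega$ which adds $1$ to each
$u_k$ and leaves each $P_k$ unchanged. For $i\in\Z/3\Z$ put
$\Omega_i=\{a\colon u_0(a)=i\}$, so that
$\sigma(\Omega_i)=\Omega_{i+1}$. For $a,b$ in the same $\Omega_i$ and
$x\in S$, define
\begin{align*}
m(a,b)&=\sup\{k\colon a_k=b_k\}\in\N\cup\{\infty\},\\
w_x(a,b)&=\sup\{d(x,P_k(a))\colon a_k=b_k\}\in[0,1].
\end{align*}
Both are symmetric in $a,b$, and $m(\sigma a,\sigma b)=m(a,b)$. If
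$m(a,b)=l$ is finite, then $w_x(a,b)=d(x,P_l(a))$. We claim that
\begin{equation}\label{wlip}
|w_x(a,b)-w_x(a',b)|\leq\rho_{m(a,a')}(x)\qquad(a,a',b\in\Omega_i).
\end{equation}
We may assume that $k=m(a,a')$ is finite. If $m(a,b)<k$, then
$m(a',b)=m(a,b)$, and the left-hand side vanishes. Otherwise
$a_k=a'_k=b_k$. With $P=P_k(b)$, \eqref{width} then shows that
$w_x(a,b)$ and $w_x(a',b)$ both lie in $[d(x,P),d(x,P)+\rho_k(x)]$.
This proves the claim.

\medskip
\noindent\emph{The metrics.}
Put $e_0=5$, $e_1=7$, $e_2=9$, and adjoin to $\Omega$ an extra point
$*$, whose only role is to fix the diameter. For $x\in S$, let $d_x$
be the symmetric function on $\Omega\cup\{*\}$ given by $d_x(*,*)=0$
and
$$d_x(a,b)=\begin{cases}
\rho_{m(a,b)}(x)&\mbox{if } a,b\in\Omega_i,\\
e_i+w_x(\sigma a,b)&\mbox{if } a\in\Omega_i,\ b\in\Omega_{i+1},\\
11&\mbox{if } a\in\Omega,\ b=*.
\end{cases}$$
It vanishes exactly on the diagonal. We check the triangle inequality
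for three distinct points.
\begin{itemize}
\item On each $\Omega_i$, $d_x$ is an ultrametric, because
$\rho_k(x)$ decreases with $k$.
\item Let $a,a'\in\Omega_i$ and $b\in\Omega\setminus\Omega_i$. Then
$d_x(a,a')\leq 3\leq d_x(a,b)+d_x(a',b)$. Moreover
$|d_x(a,b)-d_x(a',b)|\leq d_x(a,a')$. This is \eqref{wlip} applied to
$\sigma a,\sigma a',b$ if $b\in\Omega_{i+1}$, and to $a,a',\sigma b$
if $b\in\Omega_{i-1}$.
\item A triangle with one vertex in each $\Omega_i$ has all its sides
in $[5,10]$.
\item A triangle containing $*$ has two sides equal to $11$, and the
third is at most $10$.
\end{itemize}
So $d_x$ is a metric. Since $\rho_k(x)$ decreases strictly to $0$, it
induces the product topology on each $\Omega_i$. Hence
$X_x=(\Omega\cup\{*\},d_x)$ is a compact metric space, of diameter
$11$.

For fixed $a,b$, the function $x\mapsto w_x(a,b)$ is a supremum of
$1$-Lipschitz functions. Thus $x\mapsto d_x(a,b)$ is
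$\lambda$-Lipschitz in every case, and the identity correspondence
gives
$$\Delta(X_x,X_y)\leq\lambda\, d(x,y).$$

\medskip
\noindent\emph{The witnesses.}
Call \emph{$N$-cycle} a family $c=(c_j)_{j\in\Z/N\Z}$ of points of
$\Omega$, not necessarily distinct, such that
$u_0(c_{j+1})=u_0(c_j)+1$ for all $j$. Its \emph{weight} at $x\in S$
is
$$W_x(c)=\min_j w_x(\sigma c_j,c_{j+1}).$$
The lower bound rests on the following lemma, which we prove
afterwards. It says that $d(x,P)$ can be read off from the cycles of
one particular length.

\begin{lem}\label{witness}
Let $P\in\Pa_k$, $N=N(k,P)$ and $x\in S$. The greatest weight at $x$
of an $N$-cycle is exactly $d(x,P)$.
\end{lem}

Suppose, for a contradiction, that $\Delta(X_x,X_y)<\theta<d(x,y)$
for some $x,y\in S$ and some $\theta$. In particular $\theta<1$.
Choose $\varphi\colon X_x\to X_y$ such that
\begin{equation}\label{phi}
|d_y(\varphi(a),\varphi(b))-d_x(a,b)|\leq\theta\qquad(a,b\in X_x).
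\end{equation}

The sets $[0,3]$, $[5,6]$, $[7,8]$, $[9,10]$ and $\{11\}$ contain all
the values of $d_x$ and $d_y$, and are at distance at least $1$ from
one another. So the two distances in \eqref{phi} always belong to the
same one of these sets. Let $a\in\Omega_i$. Taking $b\in\Omega_{i+1}$
shows that $\varphi(a)\in\Omega_i\cup\Omega_{i+1}$, and taking
$b\in\Omega_{i-1}$ shows that $\varphi(a)\in\Omega_{i-1}\cup\Omega_i$.
Hence $\varphi(\Omega_i)\subseteq\Omega_i$ for each $i$. It follows
that $\varphi$ maps any $N$-cycle $c$ to an $N$-cycle $\varphi(c)$.
Applying \eqref{phi} to consecutive points of $c$ and cancelling the
constants $e_i$, we obtain
$$W_y(\varphi(c))\geq W_x(c)-\theta .$$
By lemma \ref{witness}, this means that
\begin{equation}\label{key}
d(y,P)\geq d(x,P)-\theta\qquad\mbox{for all $k$ and all }P\in\Pa_k .
\end{equation}

Now take $k$ so large that $\rho_k(x)<d(x,y)-\theta$, and let $P$ be
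the member of $\Pa_k$ containing $y$. Then $d(y,P)=0$, whereas
\eqref{width} with $Q=\{y\}$ gives
$d(x,P)\geq d(x,y)-\rho_k(x)>\theta$. This contradicts \eqref{key}.
Therefore $\Delta(X_x,X_y)\geq d(x,y)$ for all $x,y$, and (i) holds.
\end{proof}

\begin{proof}[\bf Proof of lemma \ref{witness}]
Choose $a\in\Omega$ with $P_k(a)=P$, and put $c_j=\sigma^j a$ for
$0\leq j<N$. We have $\sigma c_j=c_{j+1}$ for $j<N-1$, and
$\sigma c_{N-1}=\sigma^N a$ has the same $k$-th term as $c_0=a$. So
$c$ is an $N$-cycle, and $W_x(c)\geq d(x,P)$. This cycle is the
witness for $P$.

Conversely, let $c$ be any $N$-cycle, and put
$$l=\min_j m(\sigma c_j,c_{j+1})\in\N\cup\{\infty\}.$$
Let $n$ be an integer with $0\leq n\leq l$. For every $j$ we have
$P_n(c_{j+1})=P_n(c_j)$ and $u_n(c_{j+1})=u_n(c_j)+1$. Thus
$P_n(c_j)$ is a set $Q\in\Pa_n$ independent of $j$, and going once
around the cycle shows that $N(n,Q)$ divides $N$. By \eqref{divides},
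$n\leq k$ and $P\subseteq Q$.

In particular $l$ is finite, and we may take $n=l$. For an index $j$
such that $m(\sigma c_j,c_{j+1})=l$, we get
$$W_x(c)\leq w_x(\sigma c_j,c_{j+1})=d(x,Q)\leq d(x,P).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of corollary \ref{cor}]
Parts (a) and (b) follow from theorem \ref{main} and the values of
$\alpha$ listed in section \ref{notations}. (A nonseparable ball has
no bi-Lipschitz embedding in $\M$ at all.)

For (c), recall that every separable metric space is isometric to a
subset of $C([0,1])$, by the Banach--Mazur theorem. It is therefore
enough to embed that space. Let $S$ be its sphere of centre $0$ and
radius $\frac12$. The construction above, with $\lambda=2$, gives
compact spaces $X_x$ of diameter $11$ such that
$$\|x-x'\|\leq\Delta(X_x,X_{x'})\leq 2\|x-x'\|\qquad (x,x'\in S).$$
For $v=tx$, with $t\geq 0$ and $x\in S$, put $Y_v=tX_x$.

Let $v=tx$ and $v'=t'x'$ with $t\leq t'$, and write
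$D=\Delta(Y_v,Y_{v'})$. By \eqref{diam} and \eqref{scale},
$$\big|D-t\,\Delta(X_x,X_{x'})\big|\leq 11(t'-t)\leq D .$$
The triangle inequality for the norm gives
$$\big|\,\|v-v'\|-t\|x-x'\|\,\big|\leq\tfrac12(t'-t)\leq\|v-v'\| .$$
From these we obtain, on the one hand,
$$\|v-v'\|\leq t\,\Delta(X_x,X_{x'})+\tfrac12(t'-t)\leq 2D+\tfrac{1}{22}D=\tfrac{45}{22}D,$$
and on the other,
$$D\leq 2t\|x-x'\|+11(t'-t)\leq 26\,\|v-v'\| .$$
Since $26\cdot\frac{45}{22}<54$, the map $v\mapsto\frac{45}{22}Y_v$
is the required embedding.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aharoni} I.~Aharoni, \textit{Every separable metric space is
Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19
(1974), 284--291.

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \textit{A Course in
Metric Geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc.
(2001).

\bibitem{FV} M.~Furi and A.~Vignoli, \textit{On a property of the unit
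sphere in a linear normed space}, Bull. Acad. Polon. Sci. S\'er. Sci.
Math. Astronom. Phys. 18 (1970), 333--334.

\bibitem{Gromov} M.~Gromov, \textit{Metric Structures for Riemannian
and Non-Riemannian Spaces}, Birkh\"auser (1999).

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il, \textit{Graphs and
Homomorphisms}, Oxford University Press (2004).

\bibitem{IIT} S.~Iliadis, A.~Ivanov and A.~Tuzhilin, \textit{Local
structure of Gromov--Hausdorff space, and isometric embeddings of
finite metric spaces into this space}, Topology Appl. 221 (2017),
393--398.

\bibitem{Ishiki} Y.~Ishiki, \textit{Branching geodesics of the
Gromov--Hausdorff distance}, Anal. Geom. Metr. Spaces 10 (2022),
109--128.

\bibitem{IT} A.~Ivanov and A.~Tuzhilin, \textit{Isometric embeddings
of bounded metric spaces in the Gromov--Hausdorff class}, Sb. Math.
213 (2022), 1400--1414.

\bibitem{KL} N.~J.~Kalton and G.~Lancien, \textit{Best constants for
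Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199
(2008), 249--272.

\bibitem{Melleray} J.~Melleray, \textit{Stabilizers of closed sets in
the Urysohn space}, Fund. Math. 189 (2006), 53--60.

\end{thebibliography}

\end{document}
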